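# Sample-optimal learning of fermionic correlations of any order with a single nearest-neighbour Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample-optimal classical shadows for fermions use Haar-random mode transformations, whereas an optical lattice natively offers uniform nearest-neighbour hopping. We prove that uniform hopping is enough. For every fixed order $k$ and dimension $d$, all $2k$-point correlation functions of at most $\eta$ fermions on $L^d$ sites can be estimated to additive error $\epsilon$ from $O(\eta^k\epsilon^{-2}\log L)$ shots. Up to the logarithm, this is optimal among all single-copy protocols. Each shot is a quench of random, polynomially bounded duration under one real, isotropic hopping Hamiltonian, followed by an occupation number measurement. The estimators are explicit and exactly unbiased, and they need an arbitrarily small constant fraction of empty auxiliary sites. For 2-point functions we also give an unbiased protocol with quench time $O(L^3\log^3L)$, and we show that on a ring the exponent 3 cannot be lowered at accuracy $1/L$.

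---

Quantum gas microscopes record the position of every atom in a fermionic lattice system. Kinetic energies, currents and pairing correlations are not functions of these positions, so they can be read out only after a change of basis. Classical shadows [1] choose this basis at random, and for fermions [2–5] their cost is now well understood. Koizumi *et al.* [6] showed that Haar-random mode transformations estimate every $2k$-point function of $\eta$ particles with variance $O(\eta^k)$, and they proved a matching lower bound on the number of samples.

A Haar-random transformation of $n$ modes has $n^2$ parameters. The native free evolution of an optical lattice has one, its duration. How many additional samples does this loss of control cost?

In this work we show that, at any fixed order and in any fixed dimension, it costs only a constant factor. The system is released into a slightly larger empty periodic lattice, hops for a random time, and is imaged.

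The analysis has three steps. First, we construct explicit estimators for real, translationally invariant quenches and bound their variance by counting coincidences between momenta. Second, we show that empty auxiliary sites make every correlation function accessible to these estimators. Third, we realise the required ensemble exactly with one nearest-neighbour Hamiltonian, and bound the quench time from above and below.

The closest earlier work is by Denzler, Mele, Derbyshire, Guaita and Eisert [7], who introduced this measurement model in one dimension. They recover 2-point functions from $O(L^2\epsilon^{-2}\log L)$ shots using one auxiliary site. Their 4-point estimator is the numerical solution of a linear system, and its sample bound is expressed through that solution. Their nearest-neighbour implementation is approximate, with a quench time $O(L^4/\epsilon^2)$ that rests on a numerically observed gap. They leave open whether real couplings suffice in higher dimensions. We answer that question affirmatively, treat all orders, and show that their own 2-point estimator needs only $O(\eta\epsilon^{-2}\log L)$ shots. We take two ideas from them: subtracting a translated operator that touches an empty site, and using rings of prime length.

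Read-out by free evolution was studied earlier in Refs. [8, 9], and read-out by generic quenches in Refs. [10, 11]. In particular, Ref. [11] models random evolution times by random phases. Kiser, McGinley and Malz [12] reach much shorter times than ours by breaking translational invariance with a quasiperiodic potential, and they determine the sample costs numerically. To our knowledge, the optimal $\eta^k$ scaling has not previously been proved for any translationally invariant ensemble or any single hopping Hamiltonian. Our time bounds use an averaging device of Kozma and Oravecz [13] and a theorem of Habegger on sums of roots of unity [14].

*Preliminaries.* Spinless fermions occupy the box $\{0,\dots,L-1\}^d$ inside the torus $\mathbb Z_M^d$, where $M=L+L_{\rm anc}$ is odd. Their state $\rho$ has at most $\eta$ particles and is otherwise arbitrary. The other sites are empty, so the full state is $\rho'=\rho\otimes|\mathbf 0\rangle\langle\mathbf 0|$. We wish to estimate the expectation values of

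$$O_z=a^\dagger_{\mathbf i_1}\cdots a^\dagger_{\mathbf i_k}a_{\mathbf j_k}\cdots a_{\mathbf j_1}.\tag{1}$$

Put $K=kd$. The label $z=(i_1,\dots,i_K,j_1,\dots,j_K)\in\mathbb Z_M^{2K}$ lists all coordinates of the $2k$ sites. An index $b\in\{1,\dots,K\}$ therefore specifies one of the $k$ particles and one of the $d$ axes.

Let $\zeta=e^{2\pi i/M}$ and $v_p(x)=\zeta^{px}/\sqrt M$. Write $|p|\in\{0,\dots,(M-1)/2\}$ for the class of $\pm p$ in $\mathbb Z_M$. Real, translationally invariant hopping on a ring generates the unitaries

$$u=\sum_{p\in\mathbb Z_M}e^{i\theta_{|p|}}|v_p\rangle\langle v_p|.\tag{2}$$

Our quench $U$ acts on single-particle wave functions as $u^{\otimes d}$. After the quench, all occupation numbers $n_{\mathbf x}$ are measured. Evolution for a time $t$ under

$$H_{\rm n.n}=-J\sum_{\langle\mathbf x,\mathbf y\rangle}\big(a^\dagger_{\mathbf x}a_{\mathbf y}+a^\dagger_{\mathbf y}a_{\mathbf x}\big)\tag{3}$$

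is the special case $\theta_p=2\alpha\cos(2\pi p/M)$, with $\alpha=Jt$.

Let $\mathcal N_m$ be the set of non-zero integer vectors $\nu=(\nu_0,\dots,\nu_{(M-1)/2})$ with $\sum_p\nu_p=0$ and $\|\nu\|_1\le2m$. We call a distribution of phases an *$m$-design* if

$$\mathbb E\,e^{i\nu\cdot\theta}=0\qquad\text{for all }\nu\in\mathcal N_m.\tag{4}$$

Independent uniform phases, which form the Haar ensemble of Ref. [7], are an $m$-design for every $m$.

*Estimators for translationally invariant unitaries.* We avoid inverting the measurement channel and start from the elementary statistics

$$Y_z=\sum_{\mathbf x_1,\dots,\mathbf x_k\ \text{distinct}}n_{\mathbf x_1}\cdots n_{\mathbf x_k}\prod_{b=1}^Kw_{i_bj_b}(x_b),\qquad w_{ij}(x)=M\,u_{xi}\overline{u}_{xj}.\tag{5}$$

Here $x_1,\dots,x_K$ are the coordinates of $\mathbf x_1,\dots,\mathbf x_k$. In the Heisenberg picture, each weight becomes the matrix

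$$A_{ij}=u^\dagger\,\mathrm{diag}(w_{ij})\,u=\frac1M\sum_{p+r=q+s}\zeta^{qj-pi}\,e^{i(\theta_{|p|}+\theta_{|r|}-\theta_{|q|}-\theta_{|s|})}\,|v_s\rangle\langle v_r|.\tag{6}$$

The terms with $r=q$ add up to the desired operator $|i\rangle\langle j|$. In a product of $K$ such matrices, other terms survive the average over the phases only if the momenta $p,q\in\mathbb Z_M^K$ satisfy one of the relations

$$p_b=\pm q_{b'},\qquad\quad p_b-q_b=\sigma p_{b'}-\tau q_{b''}\qquad(\sigma,\tau=\pm1).\tag{7}$$

The tautology with $\sigma=\tau=1$ and $b=b'=b''$ is omitted from this list. We call an array $c:\mathbb Z_M^{2K}\to\mathbb C$ *admissible* if its Fourier transform

$$\hat c(p,q)=\sum_zc(z)\,\zeta^{q\cdot j-p\cdot i}$$

vanishes whenever one of the relations (7) holds.

**Proposition 1** (Moments of admissible estimators). *Let $c$ be admissible and let the phases form a $4K$-design. Then $X_c=\sum_zc(z)Y_z$ satisfies*

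$$\mathbb E X_c=\sum_zc(z)\operatorname{Tr}(\rho'O_z),\qquad\mathbb E|X_c|^2\le64^K(4K)!\,\|c\|_1^2\,\eta^k.\tag{8}$$

The two parts are proved in Appendices B and C. The second bound does not depend on $M$. The sum (5) has up to $\eta^k$ non-zero terms, and the bound says that they add in quadrature up to a constant, however strongly the state is correlated.

*Recovery of correlation functions of arbitrary order.* If $O_z$ involves an auxiliary site, then $\operatorname{Tr}(\rho'O_z)=0$, because $O_z$ is normal ordered. We may therefore choose $c$ freely outside the box $Q=\{0,\dots,L-1\}^{2K}$. This freedom suffices to make $c$ admissible.

**Proposition 2** (Admissible extensions). *Let $L_{\rm anc}\ge20K^3$. For every $z_0\in Q$ there is an explicit admissible integer array $c$ that equals $\delta_{z_0}$ on $Q$ and satisfies*

$$\|c\|_1\le C_K\,(1+L/L_{\rm anc})^{5K^3},\tag{9}$$

*where $C_K$ depends only on $K$.*

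The corresponding $X_c$ is an unbiased estimator of $\operatorname{Tr}(\rho O_{z_0})$. Applying the median of means [1] to real and imaginary parts, with a union bound over the $L^{2K}$ labels, shows that

$$N=O_K\!\Big((1+L/L_{\rm anc})^{10K^3}\,\frac{\eta^k}{\epsilon^2}\log\frac L\delta\Big)\tag{10}$$

shots determine all $2k$-point functions within $\epsilon$, with probability at least $1-\delta$.

An auxiliary layer of constant width thus gives polynomial sample complexity at every order. If $L_{\rm anc}$ is any fixed fraction of $L$, the prefactor in (10) is constant. This matches the lower bound of Ref. [6] up to the logarithm. That bound states that, for $k\le\eta$, at least $2\eta$ modes and $\epsilon<\epsilon_k$, every adaptive single-copy protocol for this task needs $\Omega_k(\eta^k/\epsilon^2)$ copies.

The post-processing is efficient. The estimator has at most $\|c\|_1$ terms. Once the weights are tabulated, each term takes $O_K(\eta)$ operations: one passes through the occupied sites and stores a partial sum for each subset of the $k$ particle labels.

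For 2-point functions, one auxiliary layer already gives the optimal variance if each axis has its own independent unitary (2). On each axis we use the array

$$c=\delta_{(i,j)}-\delta_{(L,\,L+j-i)},\tag{11}$$

and we take the product of these arrays over the axes. For $d=1$ and $L_{\rm anc}=1$, this is exactly the estimator of Ref. [7].

**Proposition 3** (2-point functions with one auxiliary layer). *Let $k=1$ and $L_{\rm anc}\ge1$, and let the axes carry independent 4-designs. The estimator defined by (11) is unbiased, and $\mathbb E|X_c|^2=O_d(\eta)$. For $d=1$, $\mathbb E|X_c|^2\le32\eta+2$.*

*Implementation with a single nearest-neighbour Hamiltonian.* For the Hamiltonian (3), condition (4) requires the characteristic function of $\alpha$ to vanish at finitely many frequencies. If $M$ is prime, none of these frequencies is zero, and they can be removed exactly, one at a time. For almost all primes they are also bounded below by an inverse polynomial in $M$. This gives our main result, proved in Appendix D.

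**Proposition 4** (Optimal sample complexity with one Hamiltonian). *Fix $k$, $d$ and $\gamma>0$. There is an exponent $\beta$, depending only on $kd$, with the following property. For all sufficiently large $L$, there are a prime $M\in[(1+\gamma)L,(1+2\gamma)L]$ and an explicit distribution of $\alpha\in[0,M^\beta]$ such that quenches under $H_{\rm n.n}$ give an exactly unbiased estimator, with variance $O(\eta^k)$, for every $2k$-point function. Hence*

$$N=O\big(\eta^k\epsilon^{-2}\log(L/\delta)\big)$$

*shots determine all of these functions within $\epsilon$, with probability at least $1-\delta$. All but $O(\sqrt L)$ primes in the interval can be used. The implied constants depend only on $k$, $d$ and $\gamma$.*

The exponent $\beta$ comes from Ref. [14] and is not explicit. For 2-point functions, the frequencies responsible for the bias factorise. This gives an explicit time for every odd $M$, at the price of a weaker variance bound.

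**Proposition 5** (2-point functions in nearly cubic time). *Let $M\ge L+1$ be odd, and switch on the hopping along each axis $\mu$ for an independent random time $\alpha_\mu/J$. There is an explicit distribution with*

$$0\le\alpha_\mu\le\tfrac1{10}M^3(1+\ln M)^3$$

*for which the estimator defined by (11) is exactly unbiased and $\mathbb E|X_c|^2\le\eta\,(8M)^d$.*

*Lower bounds on the quench time.* Long quenches cannot be avoided by better post-processing. Consider $d=1$ and any protocol in which each shot evolves a copy of $\rho'$ under $H_{\rm n.n}$ and then measures the occupation numbers. The values $|\alpha|\le\alpha_{\max}$ may be chosen adaptively, and the protocol must succeed with probability at least $2/3$.

**Proposition 6** (Necessary quench times).

1. *Let $\alpha_{\max}\le L^{3-\gamma}$ for a fixed $\gamma>0$, and let $M\ge L$ be arbitrary. Estimating all 2-point functions with error below $1/L$ requires a number of shots that grows faster than any power of $L$.*
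2. *Let $M\le2L$. For each $k$ there is $c_k>0$ such that, if $\alpha_{\max}\le c_kL^k$, estimating all $2k$-point functions with error below $L^{-2k}$ requires $2^{\Omega_k(L^k)}$ shots.*

The first bound shows that the exponent in Proposition 5 is sharp at this accuracy. It comes from the inflection point of the cosine band, where wave packets of width of order $L$ need a time of order $L^3$ to spread and interfere. The second bound shows that $\beta$ must grow at least linearly with $k$.

*Conclusions.* Randomising the duration of one native hopping quench achieves the same sample scaling as a Haar-random mode transformation, at every order and in every dimension. The loss of control shows up in the evolution time, which is polynomial in $L$ and must be.

These results concern scaling. Apart from the one-dimensional 2-point bound, our constants are large, and far larger than those of Ref. [6]. We also assume ideal free evolution on an odd periodic lattice. Three questions remain open: the smallest exponent $\beta$ compatible with variance $O(\eta^k)$, whether a constant number of auxiliary layers allows this variance for $k\ge2$, and how much shorter the quench can be at constant accuracy.

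---

## Appendix A: Preliminaries on fermions and quenches

For a single-particle vector $f$, let $a^\dagger(f)=\sum_{\mathbf x}f(\mathbf x)a^\dagger_{\mathbf x}$, and let $a(f)$ be its adjoint. The anticommutation relations give $\|a^\dagger(f)\|=\|f\|$. If $\varphi$ has at most $\eta$ particles and $g$ runs over an orthonormal family, then

$$\sum_g\|a(g)\varphi\|^2\le\eta\|\varphi\|^2,\tag{A1}$$

because $\sum_ga^\dagger(g)a(g)$ is bounded by the number operator.

Define a linear map $\Gamma$ from operators on $(\mathbb C^M)^{\otimes K}$ to Fock space operators by $\Gamma(\bigotimes_b|i_b\rangle\langle j_b|)=O_z$. Grouping the tensor factors by particle gives

$$\Gamma\Big(\bigotimes_{\ell=1}^k|f_\ell\rangle\langle g_\ell|\Big)=a^\dagger(f_1)\cdots a^\dagger(f_k)\,a(g_k)\cdots a(g_1).\tag{A2}$$

Since $Ua^\dagger(f)U^\dagger=a^\dagger(u^{\otimes d}f)$, we have $U^\dagger\Gamma(T)U=\Gamma(u^{\dagger\otimes K}Tu^{\otimes K})$.

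The operator $a^\dagger_{\mathbf x_1}\cdots a^\dagger_{\mathbf x_k}a_{\mathbf x_k}\cdots a_{\mathbf x_1}$ equals $n_{\mathbf x_1}\cdots n_{\mathbf x_k}$ for distinct sites and vanishes otherwise. Hence $\Gamma(\bigotimes_b\mathrm{diag}\,w_{i_bj_b})$ is diagonal in the occupation basis, with eigenvalue $Y_z$. Setting

$$\hat X_c=\Gamma\Big(\sum_zc(z)\bigotimes_bA_{i_bj_b}\Big),$$

we obtain

$$\mathbb EX_c=\mathbb E_\theta\operatorname{Tr}(\rho'\hat X_c),\qquad\mathbb E|X_c|^2=\mathbb E_\theta\operatorname{Tr}(\rho'\hat X_c^\dagger\hat X_c).\tag{A3}$$

The same formulas hold for independent axes, with each factor built from the unitary of its own axis.

Equation (6) follows from

$$w_{ij}(x)=\frac1M\sum_{p,q}\zeta^{qj-pi}e^{i(\theta_{|p|}-\theta_{|q|})}\zeta^{(p-q)x},$$

because multiplication by $\zeta^{(p-q)x}$ maps $v_r$ to $v_{r+p-q}$.

**Definition 1** (Quadruples). A *quadruple* is a tuple $(p,q,r,s)\in\mathbb Z_M^4$ with $p+r=q+s$. It is *scattering* if $p\ne q$ and $r\ne q$. In that case, neither of $p,r$ equals either of $q,s$. For a list $t$ of quadruples, put

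$$\nu(t)=\sum_b\big(e_{|p_b|}+e_{|r_b|}-e_{|q_b|}-e_{|s_b|}\big),$$

where the $e_p$ are unit vectors.

Every quadruple either has $r=q$, or is scattering, or has $p=q\ne r$. Splitting (6) accordingly gives

$$A_{ij}=|i\rangle\langle j|+B_{ij}+R_{ij},\qquad R_{ij}=\frac1M\sum_{p\ne r}\zeta^{p(j-i)}|v_r\rangle\langle v_r|,\tag{A4}$$

where $B_{ij}$ contains the scattering terms. Multiplying out (6) gives

$$\sum_zc(z)\bigotimes_bA_{i_bj_b}=M^{-K}\sum_t\hat c(p,q)\,e^{i\nu(t)\cdot\theta}\bigotimes_b|v_{s_b}\rangle\langle v_{r_b}|,\tag{A5}$$

where $t$ runs over all lists of $K$ quadruples.

Finally, put $\omega(\nu)=\sum_p2\nu_p\cos(2\pi p/M)$. For the Hamiltonian (3), $\nu\cdot\theta=\alpha\,\omega(\nu)$.

**Lemma 1** (Frequency of one quadruple). *For a single quadruple $t$,*

$$\omega(\nu(t))=8\cos\frac{\pi(p+r)}M\,\sin\frac{\pi(r-q)}M\,\sin\frac{\pi(p-q)}M.\tag{A6}$$

*If $t$ is scattering, this number is non-zero, and in particular $\nu(t)\ne0$.*

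*Proof.* Choose integer representatives with $s=p+r-q$. Adding the cosines in pairs gives

$$\omega(\nu(t))=4\cos\frac{\pi(p+r)}M\Big[\cos\frac{\pi(p-r)}M-\cos\frac{\pi(q-s)}M\Big].$$

Writing the bracket as a product of sines gives (A6). The cosine in (A6) is non-zero because $M$ is odd. The sines are non-zero if $t$ is scattering. ∎

## Appendix B: Constructing unbiased estimators

### 1. The mean of an admissible estimator

*Proof of the first part of Proposition 1.* Averaging (A5) over the design keeps exactly the lists with $\nu(t)=0$. For such a list, the $2K$ numbers $(p_b,r_b)_b$ agree with the $2K$ numbers $(q_b,s_b)_b$ up to order and signs.

Suppose that $\hat c(p,q)\ne0$, so that none of the relations (7) holds. Then no $p_b$ can be matched with a $q_{b'}$. The $p$'s are therefore matched bijectively with the $s$'s, and the $q$'s with the $r$'s. For each $b$ we can thus write $s_b=\sigma p_{b'}$ and $r_b=\tau q_{b''}$, and

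$$p_b-q_b=s_b-r_b=\sigma p_{b'}-\tau q_{b''}.$$

This must be the omitted tautology, so $s_b=p_b$ and $r_b=q_b$. Conversely, every list of this form has $\nu(t)=0$. The average of (A5) is therefore

$$M^{-K}\sum_{p,q}\hat c(p,q)\bigotimes_b|v_{p_b}\rangle\langle v_{q_b}|=\sum_zc(z)\bigotimes_b|i_b\rangle\langle j_b|.$$

Applying $\Gamma$ and using (A3) proves the claim. ∎

### 2. Extension into the auxiliary sites

*Proof of Proposition 2.* The number of relations in (7) is

$$h=2K^2+K(4K^2-1)\le5K^3.$$

Write them as $\xi_l\cdot(-p,q)\equiv0\pmod M$ for $l=1,\dots,h$. Each $\xi_l\in\mathbb Z^{2K}$ is non-zero and has entries in $[-2,2]$. Choose its sign so that its first non-zero entry is positive. The linear functional $\Phi(z)=\sum_{n=1}^{2K}3^{2K-n}z_n$ then satisfies $\Phi(\xi_l)\ge1$.

Let $\Delta=\lfloor L_{\rm anc}/(4h)\rfloor\ge1$ and $W=2h\Delta$. For functions on $\mathbb Z^{2K}$, define

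$$(T_lf)(z)=f(z-\Delta\xi_l),\qquad D=\prod_{l=1}^h(1-T_l).$$

The operator $D$ moves each coordinate by at most $W$. Let

$$G(z)=\#\Big\{m\in\mathbb Z_{\ge0}^h:\ z=z_0+\Delta\sum_lm_l\xi_l\Big\}.$$

This number is finite because $\Phi(\xi_l)\ge1$. Telescoping in each $m_l$ gives $DG=\delta_{z_0}$.

Let $Q'=\{-W,\dots,L-1+W\}^{2K}$ and $\tilde c=D(G\,1_{Q'})$. Define $c$ by summing $\tilde c$ over residue classes modulo $M$. We check the three required properties.

*Values on $Q$.* For $z\in Q$, the value $\tilde c(z)$ involves only points of $Q'$, so $\tilde c(z)=\delta_{z_0}(z)$. Any point of the support of $\tilde c$ outside $Q$ has a coordinate in $[-2W,-1]\cup[L,L-1+2W]$. Since $2W\le L_{\rm anc}$, this coordinate reduces modulo $M$ to an element of $[L,M-1]$. Hence $c=\delta_{z_0}$ on $Q$.

*Admissibility.* The Fourier transform $\hat c(p,q)$ contains the factor $\prod_l(1-\zeta^{\Delta\xi_l\cdot(-p,q)})$. This factor vanishes whenever one of the relations (7) holds.

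*Norm.* If $z_0+\Delta\sum_lm_l\xi_l\in Q'$, applying $\Phi$ gives $\Delta\sum_lm_l\le9^K(L+W)$. Therefore

$$\|c\|_1\le2^h\sum_{z\in Q'}G(z)\le2^h\big[1+9^K(L/\Delta+2h)\big]^h.$$

Since $L/\Delta\le8hL/L_{\rm anc}$, this proves (9). ∎

## Appendix C: Bounding the sample complexity

### 1. Coincidences between scattering quadruples

**Lemma 2** (Counting coincidences). *Fix $r\in\mathbb Z_M^m$. Consider pairs $(t,t')$ of lists of $m$ scattering quadruples such that $\nu(t)=\nu(t')$ and the $r$-entries of $t$ are the given ones. There are at most $16^m(4m)!\,M^{2m}$ such pairs.*

*Proof.* The equation $\nu(t)=\nu(t')$ says that the $4m$ "left" entries $p_b,r_b,q'_b,s'_b$ agree with the $4m$ "right" entries $q_b,s_b,p'_b,r'_b$ up to order and signs. Fix a matching between left and right entries, and a sign for each matched pair. There are $16^m(4m)!$ choices. We may assume that our choice is realised by some pair $(t,t')$.

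The right entries are now determined by the left ones. Since $r$ is fixed, the $3m$ unknowns $p_b,q'_b,s'_b$ remain. They satisfy $2m$ affine equations, namely $p+r-q-s=0$ for each quadruple. Each unknown occupies two entries, so it occurs in at most two equations. Every non-zero coefficient is $\pm1$ or $\pm2$, and is therefore invertible modulo $M$.

We claim that every equation contains an unknown. For the $b$-th quadruple of $t$, consider $p_b$. If its partner lies in another quadruple, its coefficient is 1. Otherwise its partner is $q_b$ or $s_b$. Because the quadruple is scattering, the sign of the match must be negative, and the coefficient is 2. For the $b$-th quadruple of $t'$, the same argument applies to $q'_b$, whose possible partners in its own quadruple are $p'_b$ and $r'_b$.

Now repeatedly select an equation that contains none of the previously selected unknowns, and select one unknown in it. Each selected unknown rules out at most two equations, so this can be done $m$ times. The selected equations form a triangular system in the selected unknowns, with invertible diagonal. These $m$ unknowns are thus determined by the other $2m$, which leaves at most $M^{2m}$ solutions. ∎

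### 2. The second moment at arbitrary order

*Proof of the second part of Proposition 1.* By (A3) and linearity in the state, it suffices to bound $\mathbb E_\theta\|\hat X_c\psi\|^2$ for a unit vector $\psi$ with at most $\eta$ particles.

In (A5), every list with $p_b=q_b$ for some $b$ has coefficient zero. We may therefore drop all terms containing a factor $R$, which gives

$$\hat X_c=\sum_zc(z)\,\Gamma\Big(\bigotimes_b\big(|i_b\rangle\langle j_b|+B_{i_bj_b}\big)\Big).\tag{C1}$$

Fix $z$ and expand the tensor product into $2^K$ terms. Let $Z$ be the Fock space operator obtained by choosing $B$ for the indices in a set $S$, and put $m=|S|$. Then

$$Z=M^{-m}\sum_t\phi_t\,e^{i\nu(t)\cdot\theta}\,F_t.$$

Here $t$ runs over lists of scattering quadruples indexed by $S$, $|\phi_t|=1$, and $F_t$ has the form (A2) with unit vectors $f_\ell,g_\ell$. The tensor factor of $g_\ell$ with index $b$ is $v_{r_b}$ if $b\in S$, and $|j_b\rangle$ otherwise. In particular, the $g_\ell$ depend on $t$ only through $r$. The creation operators have norm one, so

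$$\|F_t\psi\|^2\le P(r):=\|a(g_k)\cdots a(g_1)\psi\|^2.$$

Different $g_\ell$ depend on disjoint sets of components of $r$, and each runs over an orthonormal family. Applying (A1) $k$ times gives $\sum_rP(r)\le\eta^k$.

The difference $\nu(t)-\nu(t')$ is either zero or an element of $\mathcal N_{4K}$. Using the design property, then $2xy\le x^2+y^2$ with the symmetry between $t$ and $t'$, and then Lemma 2, we find

$$
\begin{aligned}
\mathbb E_\theta\|Z\psi\|^2&\le M^{-2m}\sum_{\nu(t)=\nu(t')}\|F_t\psi\|\,\|F_{t'}\psi\|\\
&\le M^{-2m}\sum_{\nu(t)=\nu(t')}P(r(t))\ \le\ 16^m(4m)!\,\eta^k.
\end{aligned}\tag{C2}
$$

Finally, apply the triangle inequality for the norm $(\mathbb E_\theta\|\cdot\|^2)^{1/2}$ to (C1). Since $m\le K$,

$$\mathbb E_\theta\|\hat X_c\psi\|^2\le(2^K\|c\|_1)^2\,16^K(4K)!\,\eta^k.\qquad∎$$

### 3. The 2-point sector

*Proof of Proposition 3.* Lemma 1 gives $\mathbb EB_{ij}=0$. The term $R_{ij}$ in (A4) depends only on $j-i$, so it cancels in the combination (11). On each axis, the average of this combination is

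$$|i\rangle\langle j|-|L\rangle\langle L+j-i|.$$

By independence, the full average is the tensor product of these operators. Every term except the desired one creates a particle on an auxiliary site, and so has zero expectation in $\rho'$. The estimator is therefore unbiased.

The cancellation of $R$ also gives (C1). With independent axes, a pair $(t,t')$ contributes to $\mathbb E_\theta\|Z\psi\|^2$ only if its vectors $\nu$ agree on every axis. This implies $\nu(t)=\nu(t')$, so (C2) remains valid. As $\|c\|_1=2^d$, the second moment is $O_d(\eta)$.

Now let $d=1$. We claim that at most 16 scattering quadruples share a value of $\nu$. By Lemma 1, $\|\nu\|_1$ is 2 or 4.

* Suppose $\|\nu\|_1=2$. Then one of $p,r$ is the negative of one of $q,s$. There are four choices for this pair and four choices for the signs of the other two entries. The equation $p+r=q+s$ then determines the pair. This gives at most 16 quadruples.
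* Suppose $\|\nu\|_1=4$. Any two quadruples with this $\nu$ differ by sign changes and the swaps $p\leftrightarrow r$, $q\leftrightarrow s$. The terms of $p+r-q-s$ that change sign must add up to zero. After a global sign change, we may assume there are at most two of them. A single such term is zero, so changing its sign has no effect. By the scattering condition, two such terms must be $\{p,r\}$ or $\{q,s\}$, and changing their signs is a swap. This gives at most 8 quadruples.

Write $O'=a_i^\dagger a_j-a_L^\dagger a_{L+j-i}$, so that

$$\hat X_c=O'+\frac1M\sum_{t\ \rm scattering}\hat c(p,q)\,e^{i\nu(t)\cdot\theta}\,a^\dagger(v_s)a(v_r).$$

Let $\psi$ have empty auxiliary sites. The two terms of $O'\psi$ have different occupations at site $L$, so $\|O'\psi\|^2\le2$. Terms with different $\nu$ are orthogonal after averaging. We apply the Cauchy–Schwarz inequality for each value of $\nu$, and use Parseval's identity $\sum_{p,q}|\hat c(p,q)|^2=2M^2$ together with (A1):

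$$\mathbb E_\theta\|\hat X_c\psi\|^2\le2+\frac{16}{M^2}\sum_{p,q}|\hat c(p,q)|^2\sum_r\|a(v_r)\psi\|^2\le2+32\eta.\qquad∎$$

## Appendix D: Recovery with nearest-neighbour Hamiltonians

### 1. Exact designs from random times

The first lemma is the averaging device of Ref. [13] in probabilistic form.

**Lemma 3** (Removing frequencies). *Let $\Omega$ be a finite set of positive numbers, and let $(y_\omega)_{\omega\in\Omega}$ be independent uniform bits. Then*

$$\alpha=\sum_{\omega\in\Omega}\frac{\pi y_\omega}\omega$$

*satisfies $0\le\alpha\le\pi\sum_{\omega\in\Omega}\omega^{-1}$, and $\mathbb Ee^{\pm i\omega\alpha}=0$ for all $\omega\in\Omega$.*

*Proof.* The range is immediate. The expectation factorises over the bits, and $y_\omega$ contributes the factor $(1+e^{\pm i\pi})/2=0$. ∎

**Lemma 4** (Absence of exact resonances, cf. Ref. [7]). *If $M$ is an odd prime and $\nu\in\mathcal N_m$, then $\omega(\nu)\ne0$.*

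*Proof.* We have $\omega(\nu)=2\nu_0+\sum_{p=1}^{M-1}\nu_{|p|}\zeta^p$. The minimal polynomial of $\zeta$ is $1+x+\dots+x^{M-1}$. Thus $\omega(\nu)=0$ forces $\nu_p=2\nu_0$ for all $p\ge1$. Then $0=\sum_p\nu_p=M\nu_0$, so $\nu=0$, a contradiction. ∎

We use the following published result, which is the last theorem of Section 1 of Ref. [14].

**Lemma 5** (Small sums of roots of unity [14]). *Let $\varepsilon>0$, $n\ge1$ and $b_0,\dots,b_n\in\mathbb C\setminus\{0\}$. There are constants $C\ge1$ and $\lambda>0$ such that, for every $T\ge1$, at most $CT^\varepsilon$ primes $M\le T$ admit $M$-th roots of unity $\zeta_1,\dots,\zeta_n$ with*

$$0<|b_0+b_1\zeta_1+\dots+b_n\zeta_n|<C^{-1}M^{-\lambda}.$$

*Proof of Proposition 4.* For an odd prime $M$, let $\Omega=\{|\omega(\nu)|:\nu\in\mathcal N_{4K}\}$. Each such $\nu$ is a sum of $4K$ unit vectors minus another such sum, so $|\Omega|\le M^{8K}$. By Lemma 4, all elements of $\Omega$ are positive. Lemma 3 therefore gives an exact $4K$-design.

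Each $\omega(\nu)$ is a signed sum of at most $16K$ $M$-th roots of unity. After division by one of these roots, it has the form in Lemma 5, with $b_l=\pm1$ and $n<16K$. Apply that lemma with $\varepsilon=1/2$ to each of the finitely many sign patterns. We obtain $C$ and $\lambda$, depending only on $K$, such that $\min\Omega\ge C^{-1}M^{-\lambda}$ for all but $O_K(\sqrt T)$ primes $M\le T$. For the remaining primes,

$$\alpha\le\pi CM^{8K+\lambda}\le M^\beta$$

with a suitable $\beta=\beta(K)$.

By the prime number theorem, the interval $[(1+\gamma)L,(1+2\gamma)L]$ contains $(\gamma+o(1))L/\ln L$ primes. Only $O(\sqrt L)$ of them are exceptional. For large $L$, any other prime in the interval has $L_{\rm anc}\ge\gamma L\ge20K^3$. Propositions 1 and 2 and Eq. (10) now apply, with $L/L_{\rm anc}\le1/\gamma$. ∎

### 2. An explicit time for 2-point functions

*Proof of Proposition 5.* Let $\Omega$ be the set of absolute values of (A6) over all scattering quadruples. Each element of $\Omega$ has the form

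$$8\sin\frac{\pi l_1}{2M}\,\sin\frac{\pi l_2}M\,\sin\frac{\pi l_3}M\ \ge\ \frac{32\,l_1l_2l_3}{M^3},$$

with integers $1\le l_1\le M$ and $1\le l_2,l_3<M/2$. Here we used $\sin x\ge2x/\pi$ on $[0,\pi/2]$. Draw each $\alpha_\mu$ as in Lemma 3. Summing the three harmonic series gives

$$\alpha_\mu\le\frac\pi{32}M^3(1+\ln M)^3\le\frac1{10}M^3(1+\ln M)^3.$$

By construction $\mathbb EB_{ij}=0$. This and the independence of the axes are all that was used to prove unbiasedness in Proposition 3.

For the second moment, the definitions of $w_{ij}$ and $A_{ij}$ give

$$\sum_x|w_{ij}(x)|^2=M^2\sum_x|u_{xi}|^2|u_{xj}|^2=M\langle i|A_{ij}|j\rangle.$$

By (A4), the average of this quantity is $M(1+\delta_{ij}-1/M)\le2M$. At most $\eta$ sites are occupied, so the Cauchy–Schwarz inequality in (5) and the independence of the axes give $\mathbb E|Y_z|^2\le\eta(2M)^d$. Since $\|c\|_1=2^d$, we obtain $\mathbb E|X_c|^2\le\eta(8M)^d$. ∎

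## Appendix E: Lower bounds on the quench time

In each part we construct two states that a successful protocol must distinguish. Suppose that their outcome distributions are within total variation distance $\vartheta$ for every allowed $\alpha$. Coupling the shots one at a time shows that the records of $N$ adaptive shots are within distance $N\vartheta$. Success with probability $2/3$ then requires $N\ge1/(3\vartheta)$.

### 1. 2-point functions

*Proof of Proposition 6, part 1.* Fix a smooth function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. Let

$$g(y)=\chi(8y/L)/\sqrt Z,\qquad Z=\sum_{x\in\mathbb Z}\chi(8x/L)^2.$$

For large $L$ we have $Z=\Theta(L)$ and $Z\le L/2$. The derivatives of $g$ satisfy $\|g^{(n)}\|_2=O_n(L^{-n})$, where $\|\cdot\|_2$ is the norm for square-integrable functions.

Put $x_1=\lfloor L/4\rfloor$ and $x_2=\lfloor3L/4\rfloor$, and define

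$$\varphi_l(y)=e^{i\pi(y-x_l)/2}\,g(y-x_l),\qquad l=1,2.$$

Restricted to the integers, these are unit vectors with disjoint supports inside the system. In the one-particle states $(\varphi_1\pm\varphi_2)/\sqrt2$,

$$\langle a^\dagger_{x_1}a_{x_2}\rangle=\pm\frac1{2Z}.$$

This has modulus at least $1/L$, so an estimate with error below $1/L$ identifies the sign.

Regard $\varphi_l$ as a smooth function on the circle $\mathbb R/M\mathbb Z$. The evolution is $u=e^{i\alpha(T+T^{-1})}$, where $T$ is the unit shift. It is defined on such functions and commutes with restriction to the integers. At wave number $\pi/2+\xi$, it multiplies by

$$e^{-2i\alpha\sin\xi}=e^{-2i\alpha\xi}\,e^{i\alpha V(\xi)},\qquad V(\xi)=2(\xi-\sin\xi),\qquad|V(\xi)|\le|\xi|^3/3.$$

Up to a phase, the first factor is a translation by $2\alpha$. The operator with multiplier $V$ is a combination of the identity, a derivative and unit shifts. It therefore enlarges supports by at most one on each side.

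Fix $m$, and replace $e^{i\alpha V}$ by its Taylor polynomial of degree $m-1$ in $\alpha V$. The resulting approximation to $u\varphi_l$ is supported in the arc $I_l$ of radius $L/8+m$ around $x_l+2\alpha$. The two centres are at least $L/2-1$ apart in both directions around the circle. Hence $I_1$ and $I_2$ are disjoint for large $L$.

Let $E_l$ be the remainder. Its multiplier has modulus at most $|\alpha|^m|\xi|^{3m}$, so Parseval's identity gives

$$\|E_l\|_2\le|\alpha|^m\|g^{(3m)}\|_2,\qquad\|(\partial_y-i\pi/2)E_l\|_2\le|\alpha|^m\|g^{(3m+1)}\|_2.$$

Both bounds are $O_m(L^{-\gamma m})$, uniformly in $M$. Since $\partial_y|E_l|^2=2\operatorname{Re}[\overline E_l(\partial_y-i\pi/2)E_l]$, we have

$$|E_l(x)|^2\le\int_x^{x+1}\big(2|E_l|^2+|(\partial_y-i\pi/2)E_l|^2\big)\,dy.$$

Summing over $x\in\mathbb Z_M$ shows that the lattice vector $u\varphi_l$ has norm $O_m(L^{-\gamma m})$ outside $I_l$.

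The total variation distance between the two outcome distributions is at most $\sum_x|u\varphi_1(x)|\,|u\varphi_2(x)|$. Every site lies outside $I_1$ or outside $I_2$. By the Cauchy–Schwarz inequality, the sum is therefore $O_m(L^{-\gamma m})$. Thus $N=\Omega_m(L^{\gamma m})$ for every $m$. ∎

### 2. $2k$-point functions

*Proof of Proposition 6, part 2.* The argument is a quantitative form of the dimension count in Ref. [12]. Let $D=\binom Lk$, and let $m$ be the largest integer with $m\binom Mk<D^2$. Since $M\le2L$, we have $m=\Omega_k(L^k)$.

The Hermitian operators $W$ on the $k$-particle space of the system form a real vector space of dimension $D^2$. For each $k$-particle configuration $\mathbf n$ on the ring, require that the Taylor coefficients of

$$\alpha\mapsto\langle\mathbf n|U(\alpha)WU(\alpha)^\dagger|\mathbf n\rangle$$

of orders $0,\dots,m-1$ vanish at $\alpha=0$. These are fewer than $D^2$ real linear conditions, so they have a solution with $\|W\|=1$. The conditions of order zero give $\operatorname{Tr}W=0$. Hence $\rho_\pm=(I\pm W)/D$ are states.

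Some entry of $W$ has modulus at least $1/D$. The $2k$-point functions of a $k$-particle state are its matrix entries, so one of them differs between $\rho_+$ and $\rho_-$ by at least $2/D^2\ge2L^{-2k}$. A successful protocol therefore distinguishes the two states.

On the $k$-particle space, $\|H_{\rm n.n}/J\|\le2k$. By Taylor's theorem with integral remainder, the remainder of order $m$ of $UWU^\dagger$ has trace norm at most $D(4k|\alpha|)^m/m!$. The lower orders do not contribute to the outcome probabilities. Hence

$$\vartheta\le\frac{(4k\alpha_{\max})^m}{m!}\le\Big(\frac{4ek\,\alpha_{\max}}m\Big)^m\le2^{-m}$$

whenever $\alpha_{\max}\le m/(8ek)$. This gives $N\ge2^m/3$. ∎
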